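# Preserving concurrent value-dependent information-flow security when compiling arbitrary programs

Claude

*Autonomous unpublished manuscript*

## Abstract

A source-level proof that a concurrent program keeps its secrets is useful only if the compiler does not undo it. For concurrent value-dependent noninterference (CVDNI), Sison and Murray verified a compiler from a While language with locks to a RISC-style assembly language. Their guarantee covers programs that never branch on a secret and never read a variable that another thread might be writing.

We remove both restrictions. We give a compiler whose output satisfies CVDNI if and only if its input does, for every While program. It needs no typing derivation or security witness, keeps source steps atomic, and uses one fresh lock. Race-free programs do not need that lock, however they branch.

We also show that these costs are unavoidable. Under mild conventions on policies, every secure program that respects its locking guarantees can be compiled without a fresh lock exactly when all value-dependently classified variables are read-protected. Moreover, if $K$ is the size of the largest expression, our compiler spends at most $K+4$ instructions per source step, apart from waiting. Some secure programs force a slowdown of $\Omega(K)$ on every secure implementation.

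## 1 Introduction

A compiler can preserve the results of a program and still make it leak [4]. Shared-memory concurrency makes this easy: a secret-dependent difference in running time changes the order in which threads reach memory, and hence what they leave there. Value-dependent policies add a further hazard, since a location may be reclassified between two instructions of one compiled statement.

Murray et al. [11] defined CVDNI, a compositional and timing-sensitive security property for this setting, together with a refinement notion that preserves it. Sison and Murray [14] decomposed that notion and used it to verify the *wr-compiler*. Their main result [14, Corollary 16 and Theorem 17] has two hypotheses beyond security of the source:

1. The security witness must rule out secret-dependent control flow.
2. Every variable in an expression must be protected by a lock that the thread holds.

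The journal version [15] retains both. To our knowledge, no later compiler for CVDNI removes either.

In this paper we remove both, and determine what it costs to do so. Section 2 gives four small programs that show what can go wrong. Padding repairs only the first. Section 3 restates CVDNI in a form that lets us reason about source steps without requiring the two languages to have equal memories.

Section 4 presents the compiler and our main result, Corollary 16: **every While program is secure if and only if its compilation is**. In general the compiled code uses one fresh lock. For race-free programs it uses none, and we obtain the conclusion of [14] for every security witness (Theorem 18). Races on statically classified variables can also be compiled securely without the lock.

Section 5 proves the matching negative results. The fresh lock cannot always be dropped, even in exchange for any number of fresh variables, and we characterise the policies that need it (Corollary 21). The worst-case slowdown is optimal up to a constant factor (Theorem 22).

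As in [14], memory is sequentially consistent, each instruction takes one step, and there are enough registers. Unlike those of [14], our proofs are not mechanised. They are given in full in the appendices.

## 2 Background and examples

Suppose $h,x,y,z$ are High, $l,a,b,d$ are Low, and $s$ is Low exactly when $d=0$. No locks are held. Source assignments and tests each take one atomic step, so all of the following programs are secure.

```
(E1)  if h then x := y     else x := y + z fi ; l := 1
(E2)  if h then l := a + b else l := b + a fi
(E3)  if h then l := l     else skip       fi
(E4)  l := (d = 0) ∧ s
```

Each leaks when translated to loads and stores in the obvious way.

- In (E1), the time at which $l$ is written depends on $h$.
- In (E2), the branches have equal length. But if another thread increments $a$ between the two loads, the sum reveals which was loaded first.
- In (E3), an update to $l$ by another thread can be lost only when $h\ne0$. Padding the second branch does not help.
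- In (E4), after $d$ has been loaded as $0$, another thread may set $d$ to $1$ and put a secret in $s$.

### 2.1 Policies and locking disciplines

Fix a set of values containing $0\neq1$, a finite set $\mathit{Var}$ of variables, and a finite set $\mathit{Lock}$ of locks. A *memory* gives each variable a value and marks each lock *free* or *taken*.

The classification $\mathcal L\,m\,x\in\{\mathsf{Low},\mathsf{High}\}$ depends only on the values in $m$ of the *control variables* $\mathcal C\mathsf{vars}\,x\subseteq \mathit{Var}$. Let $\mathcal C$ be the set of all control variables. Control variables and locks are always Low and have no control variables themselves. A set of variables is *closed* if it contains the control variables of its members.

Each lock $k$ governs two disjoint closed sets of variables, not both empty. It grants exclusive write access to $W(k)$, and exclusive read and write access to $RW(k)$. No variable is governed by two locks. A variable in some $RW(k)$ is *read-protected*. We extend $W$ and $RW$ to sets of locks by taking unions.

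A thread holding the set of locks $H$ has the following modes:

- It *assumes* that other threads do not write $W(H)$, and do not read or write $RW(H)$.
- It *guarantees* not to write $W(\mathit{Lock}\setminus H)$, and not to read or write $RW(\mathit{Lock}\setminus H)$.

We use $H$ itself as the mode state. The *stable* variables are $\mathsf{St}(H)=W(H)\cup RW(H)$. A *permitted change* is any change to memory that leaves $\mathsf{St}(H)$ alone. Since $\mathsf{St}(H)$ is closed, such a change also leaves the classifications of stable variables alone.

### 2.2 Concurrent value-dependent noninterference

The following definitions are those of [11, 14]. A configuration $\langle t,H,m\rangle$ consists of a private state, a mode state and a memory. Steps are deterministic, and a configuration with no step has *stopped*.

**Definition 1 (Low-equivalence modulo modes).** A variable or lock $x$ is *visible* in $m$ under $H$ if $x\in\mathcal C$, or if $\mathcal L\,m\,x=\mathsf{Low}$ and $x\notin RW(H)$. We write $m_1=_H m_2$ if the memories agree on everything visible in $m_1$.

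This is an equivalence relation, and locks are always visible. Given two configurations with the same mode state $H$, an *interference* makes a permitted change to each memory so that the results are related by $=_H$.

**Definition 2 (Per-thread CVDNI).** A *strong low-bisimulation* is a symmetric relation on configurations, closed under interference, in which every related pair with equal modes satisfies two conditions:

1. The memories are low-equivalent.
2. Any step of the first configuration is matched by a step of the second, giving a related pair with equal modes.

A program with initial private state $t$ is *secure* ($\mathsf{com\text{-}secure}$) if, whenever $m_1=_\emptyset m_2$, some strong low-bisimulation relates $\langle t,\emptyset,m_1\rangle$ to $\langle t,\emptyset,m_2\rangle$.

Our per-thread preservation results hold verbatim for any other fixed initial set of source locks.

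**Theorem 3 (Compositionality [11, Theorem 3.1]).** *Suppose that each thread is secure and never violates its own guarantees. Suppose also that, in every reachable state, each assumption of a thread is matched by the corresponding guarantee in every other thread. Then the parallel composition satisfies whole-system noninterference, $\mathsf{sys\text{-}secure}$.*

### 2.3 CVDNI-preserving refinement

The predicate $\mathsf{secure\text{-}refinement}\ \mathcal B\ \mathcal R\ \mathcal I$ of [11] turns an abstract strong low-bisimulation $\mathcal B$ into a concrete one. It uses a refinement relation $\mathcal R$ and a relation $\mathcal I$ on concrete configurations. We need only the following sufficient condition.

**Theorem 4 (Decomposition principle [14, Theorem 9]).** *$\mathsf{secure\text{-}refinement}\ \mathcal B\ \mathcal R\ \mathcal I$ holds if there is a pacing function $n$ such that:*

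- *(D1) $\mathcal R$-related configurations have equal modes and memories, and $\mathcal R$ is closed under making the same permitted change to both.*
- *(D2) $\mathcal I$ is symmetric and closed under interference.*
- *(D3) If $a\,\mathcal R\,p$ and $p\to p'$, then $a$ reaches some $a'$ in $n(a,p)$ steps with $a'\,\mathcal R\,p'$.*
- *(D4) If $a_1\,\mathcal B\,a_2$, $a_i\,\mathcal R\,p_i$ and $p_1\,\mathcal I\,p_2$, all with equal modes, then $n(a_1,p_1)=n(a_2,p_2)$. Moreover, either both $p_i$ have stopped, or both step to an $\mathcal I$-related pair with equal modes.*

## 3 A proof principle that tolerates races

Refinement in this sense cannot accommodate racy assignments. Consider $x:=y$ with both variables unstable, and a related concrete configuration about to store $u$ in $x$. A permitted change can first set both $x$ and $y$ to some $u'\neq u$. No number of abstract steps then matches the store. We therefore work directly with the standard unfolding of Definition 2.

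**Definition 5 (Paired runs).** A *paired run* of a program starts from two initial configurations with low-equivalent memories. Each move is either an interference or one step of both configurations. A pair is *reachable* if a paired run leads to it. It is *good* if its modes are equal, its memories are low-equivalent, and both or neither of its configurations have stopped.

**Lemma 6 (Security by paired runs).** *A program is secure if and only if all its reachable pairs are good. In that case the reachable pairs form a strong low-bisimulation.*

An interference may replace the unstable parts of the memories by *any* values that keep them low-equivalent. This includes combinations of values that the compiled code loaded at different times and that were never in memory together. Our proof runs the source program on such combinations, and then uses a second interference to return to the real memories.

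## 4 The compiler

### 4.1 Source language

The While language is that of [14]:

$$e::=n\mid x\mid e\oplus e$$

$$c::=\mathbf{skip}\mid x:=e\mid c;c\mid \mathbf{if}\ e\ \mathbf{then}\ c\ \mathbf{else}\ c\mid\mathbf{while}\ e\ \mathbf{do}\ c\mid\mathbf{lock}(k)\mid\mathbf{unlock}(k).$$

Operators are total, and a test succeeds on any nonzero value. Assignments and tests take one step, and a loop unfolds to a conditional in one step. If $k$ is free, $\mathbf{lock}(k)$ takes it and adds it to $H$. If $k\in H$, $\mathbf{unlock}(k)$ frees it and removes it from $H$. Otherwise these commands *spin*: they take a step that changes nothing. No other command accesses a lock.

A *node* $\ell$ of $c$ is a remaining command together with a held set $H_\ell$, obtained from $(c,\emptyset)$ by following these rules along either outcome of each test. There are $O(|c|\,2^{|\mathit{Lock}|})$ nodes. There are only $O(|c|)$ when the program point determines the held set, as [14] requires. We write a source configuration as $\langle\ell,m\rangle$.

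Each node has one of the following *kinds*:

- *stop*;
- *acquire $k$*;
- *release $k$*, where $k\in H_\ell$;
- *local*: an assignment, a test, or a step with no effect on memory. An unlock of a lock that is not held is a local node that is its own successor.

The *type* of $\ell$ is its kind together with $H_\ell$. A node *reads* the variables of its expression and *writes* the target of its assignment. It *accesses* both.

A program is *race-free* if every node $\ell$ reads only $\mathsf{St}(H_\ell)$. This includes all programs accepted by the wr-compiler. A program *respects its guarantees* if no node makes an access that its guarantees forbid. We write $|e|$ for the number of leaves and operators in $e$, and $K$ for the largest such size in $c$.

**Lemma 7 (Indistinguishable nodes have the same type).** *If a strong low-bisimulation relates $\langle\ell_1,m_1\rangle$ and $\langle\ell_2,m_2\rangle$ with equal modes, then $\ell_1$ and $\ell_2$ have the same type.*

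### 4.2 Target language

The RISC language is also that of [14]. Its instructions are

$$\mathbf{Load}\ r\ x,\quad \mathbf{Store}\ x\ r,\quad \mathbf{MoveK}\ r\ n,\quad \mathbf{MoveR}\ r\ r',\quad \mathbf{Op}\oplus r\ r',$$

$$\mathbf{Jmp}\ l,\quad \mathbf{Jz}\ l\ r,\quad \mathbf{Nop},\quad \mathbf{LockAcq}\ k,\quad \mathbf{LockRel}\ k.$$

Here $\mathbf{Op}\oplus r\ r'$ sets $r$ to $r\oplus r'$, and $\mathbf{Jz}$ jumps when $r=0$. The lock instructions behave as in While. The program text, program counter and registers are private. A program stops at the end of its text, which may carry a label.

To compile races without a lock, we assume an operator $\neq$ that returns $0$ exactly on equal arguments. Corollary 16 and Theorem 18 do not need it.

### 4.3 Compilation plans

The compiler has two parameters. One says which variables the fresh lock protects. The other says which nodes must look alike.

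**Definition 8 (Plans).** A *plan* for $c$ is a closed set $Z\subseteq\mathit{Var}$ together with a partition $\Pi$ of the nodes into *classes*, each containing nodes of a single type. The partition *fits* $c$ if the two nodes of every reachable pair lie in one class.

By Lemmas 6 and 7, the partition $\Pi_{\rm type}$ into types fits every secure program. It is computed from the syntax alone. A finer partition saves padding. For example, the partition into singletons fits whenever the witnesses satisfy the $\mathsf{no\text{-}high\text{-}branching}$ condition of [14], since such witnesses relate only equal commands.

If $Z\neq\emptyset$, the target has one fresh lock $g$, with $W(g)=Z$ and $RW(g)=\emptyset$. This lock is exempt from the rule that a variable has only one lock. Modes are defined by the same formulas as before. Thus a variable governed by both $g$ and $k$ is stable under either lock, and may be written only under both.

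Let $Q$ be a class of local nodes with held set $H$. It is *guarded* if one of its nodes writes a variable in $Z$ or reads a variable in $Z\setminus\mathsf{St}(H)$. Its *frozen* variables form the closed set

$$F_Q=\begin{cases}\mathsf{St}(H)\cup Z&\text{if $Q$ is guarded,}\\ \mathsf{St}(H)&\text{otherwise.}\end{cases}$$

**Definition 9 (Admissible plans).** A local class $Q$ is *exact* if its nodes read only $F_Q$. It is *tame* if both of the following hold:

- (T1) No variable outside $F_Q$ that its nodes access has a control variable.
- (T2) Its nodes write no control variable of a variable outside $F_Q$.

A plan is *admissible* if every local class is exact or tame.

**Lemma 10 (Four admissible choices).** *For any $\Pi$:*

1. *If $Z=\mathit{Var}$, every local class is exact.*
2. *If $Z$ consists of $\mathcal C$ and all variables that have a control variable, every local class is tame.*
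3. *If $Z=\emptyset$ and $c$ is race-free, every local class is exact.*
4. *If $Z=\emptyset$, $c$ respects its guarantees, and every variable that has a control variable is read-protected, then every local class is tame.*

Programs (E1)–(E3) are tame with $Z=\emptyset$. So is the smartphone worker of [14], which polls *suspended* without a lock but touches *source* and *domain* only under their lock. Program (E4) is not.

### 4.4 Compiler implementation

The compiler emits one *block* for each node $\ell$ other than a stop node, labelled $\ell$. The block of the initial node comes first. Stop nodes label the end of the text.

The block of an acquire or release node is the corresponding lock instruction, called its *commit*, followed by a jump to the successor node.

For a local class $Q$, let $K_Q$ be the largest size of an expression in $Q$, or $0$ if there is none. If $Q$ is exact, put $U_Q=\emptyset$. Otherwise let $U_Q$ list, in a fixed order, the variables outside $F_Q$ that nodes of $Q$ access. The block of $\ell\in Q$ has six stages.

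1. **Guard.** If $Q$ is guarded, emit $\mathbf{LockAcq}\ g$.
2. **Sample.** Emit one *slot* for each $y\in U_Q$. The slot is $\mathbf{Load}\ r_y\ y$ if $\ell$ accesses $y$, and $\mathbf{Nop}$ otherwise.
3. **Evaluate.** Compute the expression of $\ell$, if any, into a register $r$, using one instruction per leaf or operator and preserving the registers $r_y$. Frozen variables are loaded from memory, and sampled variables are copied from $r_y$. Pad with $\mathbf{Nop}$ to length $K_Q$.
4. **Filter.** Omit this stage if $Q$ is exact. If $\ell$ assigns to some $x\notin F_Q$, emit $\mathbf{Op}\neq r_x\ r$, followed by a $\mathbf{Jz}$ on $r_x$. That jump leads to a copy of stages 5 and 6 with $\mathbf{Nop}$ in place of the store. For any other $\ell$, emit two $\mathbf{Nop}$s.
5. **Commit.** For an assignment to $x$, emit $\mathbf{Store}\ x\ r$. For a test, emit a $\mathbf{Jz}$ on $r$ to a second copy of stage 6 for the false outcome. Otherwise emit $\mathbf{Nop}$.
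6. **Leave.** If $Q$ is guarded, emit $\mathbf{LockRel}\ g$. Then jump to the successor node.

Each stage has the same length on every path through every block of $Q$. Apart from failed attempts on $g$, a pass through the block takes $K_Q+2$ steps, plus $2$ if $Q$ is guarded, plus $|U_Q|+2$ if $Q$ is not exact. A race-free program compiled with $Z=\emptyset$ and singleton classes receives no padding.

Padding handles (E1), common slots handle (E2), the filter handles (E3), and the guard handles (E4).

### 4.5 Proof of CVDNI-preserving compilation

Write $P$ for the compiled program. We regard a target memory as a source memory by forgetting $g$.

#### 4.5.1 The effect of one block

Consider one pass through the block of a local node $\ell\in Q$, with arbitrary permitted changes between instructions. Let $m$ and $m'$ be the memories just before and just after the commit.

Define the *view* $v$ of this pass as follows. If $Q$ is exact, then $v=m$. Otherwise:

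- $v$ agrees with $m$ on $F_Q$ and on locks;
- each $y\in U_Q$ has the value that $y$ held when its slot was executed, even if that slot was a $\mathbf{Nop}$;
- every other variable has value $0$.

**Lemma 11 (A block executes its node on its view).** *Let $\langle\ell,v\rangle\to\langle\ell',v'\rangle$ be the source step. The block ends by jumping to $\ell'$, and only its commit can change a source variable. For every variable $x$,*

$$m'(x)=\begin{cases}v'(x)&\text{if }v'(x)\neq v(x),\\ m(x)&\text{otherwise.}\end{cases}\tag{$*$}$$

*In particular, $m'$ agrees with $v'$ on $F_Q$, and $m'=v'$ if $Q$ is exact.*

#### 4.5.2 Functional correctness

The following forward simulation says that every source behaviour remains possible. It is also the correctness requirement in our lower bounds.

**Definition 12 (Implementation).** A RISC program *implements* $c$ if there is a relation $\mathcal S$ such that:

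- (I1) $\mathcal S$ relates the initial configurations for every memory, and related configurations have equal memories and held sets.
- (I2) $\mathcal S$ is closed under making the same permitted change to both memories.
- (I3) Suppose $a\,\mathcal S\,p$. If $a$ has stopped, so has $p$. If $a\to a'$, then $p$ reaches some $p'$ with $a'\,\mathcal S\,p'$ in one or more steps, at most one of which alters the memory or the held set.

Any fresh variables start with fixed values, and any fresh locks start free. The three clauses refer only to the variables and locks of the source.

**Lemma 13 (Correctness of compiled code).** *For every plan:*

1. *$P$ implements $c$.*
2. *If every local class is exact, then under any permitted changes each commit performs exactly the source step on the current memory. No other instruction changes a source variable or lock.*
3. *If $c$ respects its guarantees, $P$ never violates its own.*
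4. *$P$ never waits while holding $g$.*

Thus exact plans keep source steps atomic, and $g$ introduces no deadlock. A class that is only tame may combine values read at different times, so it can have behaviours that the source does not. The next theorem shows that these behaviours do not leak.

#### 4.5.3 Compilation preserves and reflects security

**Theorem 14 (Preservation).** *If $c$ is secure, the plan $(Z,\Pi)$ is admissible, and $\Pi$ fits $c$, then $P$ is secure.*

**Theorem 15 (Reflection).** *If $\Pi=\Pi_{\rm type}$ and $P$ is secure, then $c$ is secure.*

Combining these with Lemmas 10 and 13 gives our main result.

**Corollary 16 (Secure compilation of every program).** *Compile an arbitrary While program $c$ with the plan $(\mathit{Var},\Pi_{\rm type})$. Then $P$ is secure if and only if $c$ is secure. Moreover, $P$ implements $c$, executes every source step atomically, and spends at most $K+4$ instructions on each, apart from waiting for $g$.*

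The equivalence also holds with $\Pi_{\rm type}$ in the other three cases of Lemma 10. Case 2 applies to every program and confines $g$ to the value-dependent part of the policy. Cases 3 and 4 do not use $g$.

**Corollary 17 (Whole-system security).** *Compile secure threads that respect their guarantees, using admissible, fitting plans with a common $Z$. The resulting system is $\mathsf{sys\text{-}secure}$.*

For race-free programs we also recover the refinement statement of [14], now without $\mathsf{no\text{-}high\text{-}branching}$.

**Theorem 18 (One refinement for every witness).** *Compile a race-free $c$ with the plan $(\emptyset,\Pi_{\rm type})$. There are relations $\mathcal R$ and $\mathcal I$ such that $\mathcal R$ relates the initial configurations for every memory, and $\mathsf{secure\text{-}refinement}\ \mathcal B\ \mathcal R\ \mathcal I$ holds for every strong low-bisimulation $\mathcal B$.*

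## 5 Necessity of the lock and the padding

The results of this section concern all RISC programs, however they are produced. A program runs *alone* when nothing else changes its memory.

### 5.1 The fresh lock

One might try to compile (E4) by loading $d$ again after loading $s$, or by adding version counters. Neither can yield a secure thread. Let $\Lambda$ consist of the locks and the variables that are Low in *every* memory.

**Lemma 19 (Without locks, sometimes High means always High).** *Let a RISC program be secure. Run it alone from two memories that agree on $\Lambda$ and have every lock taken. The runs agree on $\Lambda$ after every step, and if either stops, both stop at that step.*

**Theorem 20 (Some secure programs need a fresh lock).** *Suppose the operators include $=$ and $\wedge$. Suppose $s$ has a non-constant classification, and neither $s$ nor any of its control variables is read-protected. Then there is a secure While program $c$, respecting its guarantees, such that no secure RISC program terminates, when run alone, from exactly the same memories as $c$.*

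*This remains true if the RISC program may use fresh variables, with fixed initial values and any classification, but no fresh lock.*

Call a policy *regular* if it observes two conventions. Only variables with non-constant classification have control variables, and a variable is read-protected whenever one of its control variables is.

**Corollary 21 (The exact number of fresh locks).** *Fix a regular policy, and suppose the operators include $=$, $\neq$ and $\wedge$. Consider the least number of fresh locks that allows every secure, guarantee-respecting While program a secure implementation. This number is $0$ if every variable with non-constant classification is read-protected, and $1$ otherwise.*

### 5.2 The slowdown

Take integer values with $+$, $\bmod$ and $=$. For $w\geq3$, let $c_w$ be the program

```
lock(k');
while 1 do
  lock(k);
  i := (i + 1) mod w;
  if i = 0 then x := y₁ + … + y_w else skip fi;
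  unlock(k)
od
```

All variables are High, $W(k')=\{i\}$, and $W(k)=\{x,y_1,\dots,y_w\}$. Here $K=2w-1$, and an iteration takes a bounded number of source steps.

**Theorem 22 (A slowdown of order $K$ is unavoidable).** *The program $c_w$ is secure and race-free. Run alone with its locks initially free:*

1. *An unpadded implementation completes $n$ iterations in $O(n+K)$ steps, from every such memory.*
2. *Every secure implementation needs at least $nw>nK/2$ steps, from every such memory.*

So the cost in Corollary 16 is optimal up to a constant factor in the worst case. This holds even when it is averaged over a run and compared with insecure RISC code for the same program.

## 6 Related work

The closest work is that of Sison and Murray [14, 15] and Sison's thesis [13]. We use their languages and their decomposition principle. Their compiler excludes secret-dependent control flow and unstable reads, both of which we allow. On the other hand, it is mechanically verified and removes redundant loads, which ours does not. The security property comes from Murray et al. [11], building on the modes of Mantel et al. [10]. That paper [11] also verifies a hand-padded refinement of one secret-dependent conditional, on which (E1) is based.

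Padding against timing leaks goes back to Agat [1], and Sabelfeld and Sands [12] studied it for strong low-bisimulations. Del Tedesco et al. [7] pad secret conditionals while compiling to the RISC language on which that of [14] is based. Barthe et al. [5] compile multithreaded programs with the help of a security-aware scheduler. These results use type systems and static classifications. Ours applies to every semantically secure program, including those whose secret-dependent branches write Low variables or contain loops.

Constant-time preservation [2, 4] concerns sequential programs without secret-dependent branches. Barthe et al. [3] allow balanced branches under a constant-resource policy, again for sequential programs. The leaks in (E2)–(E4) need a second thread, so they do not arise in those settings.

Obtaining atomicity from a global lock is folklore. Hayes et al. [8] study functional reasoning about non-atomic expression evaluation. Boehm [6] explains how writing back an old value can lose another thread's update, and Lepak and Lipasti [9] study the suppression of such *silent stores* as an optimisation. Our contribution here is to show that aligned sampling and silent-store suppression together preserve security under races, and to determine when they must give way to a lock.

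## 7 Conclusion

CVDNI can be preserved when compiling every While program. Secret-dependent control flow costs only padding, and its worst-case price is a factor of $\Theta(K)$. Races on statically classified variables can be handled without synchronisation, if atomic evaluation is not required. Races on value-dependently classified variables need, in general, exactly one fresh lock.

We have not shown that the additional $|U_Q|$ sampling steps for lock-free racy code are necessary. We also leave mechanisation and weak memory models to future work.

## A Proofs about paired runs and plans

**Proof of Lemma 6.** Suppose the program is secure. By induction, each paired run stays inside the witness for its initial pair, with equal modes. This uses closure under interference, and determinism for steps. The memories are therefore low-equivalent. Step matching and symmetry give agreement on stopping.

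Conversely, suppose all reachable pairs are good. They form a symmetric relation that is closed under interference and contains the initial pairs. If one side of a reachable pair steps, goodness makes the other step too. The resulting pair is reachable, hence has equal modes. So this relation is a strong low-bisimulation. ∎

**Proof of Lemma 7.** The held sets are equal by assumption. If one node is a stop node, step matching makes the other a stop node.

If $\ell_1$ acquires $k$, apply an interference that frees $k$ in both memories. The next step takes $k$ in the first run. Since $k$ is visible, it must take $k$ in the second run too, so $\ell_2$ acquires $k$.

If $\ell_1$ releases $k$, its step removes $k$ from the held set. The second run must do the same, so $\ell_2$ releases $k$.

By symmetry, the only remaining case is that both nodes are local. ∎

**Proof of Lemma 10.** Let $Q$ be a local class with held set $H$.

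1. If $Q$ is guarded, then $F_Q=\mathit{Var}$. Otherwise its nodes read only $\mathsf{St}(H)$.
2. If $Q$ is guarded, no variable outside $F_Q$ has a control variable, which gives (T1) and (T2). Otherwise $Q$ writes nothing in $Z$, and reads from $Z$ only stable variables. Again both conditions follow.
3. This is the definition of race-freedom.
4. Let $s$ have a control variable, so that $s\in RW(k)$ for some $k$. By closedness, its control variables also lie in $RW(k)$. A node that accesses $s$, or writes one of its control variables, must therefore hold $k$. Hence $s\in F_Q$. ∎

## B Proofs about the compiler

**Proof of Lemma 11.** From the end of stage 1 to the commit, $F_Q$ is stable and the thread writes nothing. So each load of a variable $y$ in stage 3 returns $m(y)=v(y)$. Each copy from $r_y$ returns $v(y)$ by definition of the view. Thus $r$ holds the value of the expression in $v$, and the block selects $\ell'$.

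Suppose $\ell$ assigns to $x$. If $Q$ is exact or $x\in F_Q$, the store is unconditional and $v(x)=m(x)$. Otherwise $x\in U_Q$, and the filter allows the store exactly when $v'(x)\neq v(x)$. Either way $(*)$ holds for $x$.

No other variable is written, so $(*)$ holds for the rest. The last sentence of the lemma follows from $(*)$ at each variable where $v$ and $m$ agree. ∎

**Proof of Lemma 13.** For part 1, relate $\langle\ell,m\rangle$ to every target configuration at label $\ell$ with memory $m$, held set $H_\ell$, and $g$ free. When a local block runs alone, its view agrees with $m$ on everything that $\ell$ accesses. By Lemma 11 it therefore performs the source step. Lock blocks perform the source step by construction, with a spin matched by a spin.

Part 2 is the exact case of Lemma 11, together with the same observation about lock blocks.

For part 3, the block of $\ell$ makes its loads and stores holding the source locks $H_\ell$. It loads only variables that $\ell$ accesses, and stores only to the variable that $\ell$ writes. A variable that may be written may also be read. Any store to $Z$ lies in a guarded block, where $g$ is held.

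For part 4, there is no lock instruction between the acquisition and release of $g$. ∎

**Proof of Theorem 14.** We show that every reachable pair of $P$ is good. By Lemma 6, every reachable source pair is good. Since $RW(g)=\emptyset$, holding $g$ does not affect which variables are visible.

Call a target pair *aligned* if its memories agree on $g$ and there is a reachable source pair $(\langle\ell_1,\mu_1\rangle,\langle\ell_2,\mu_2\rangle)$ such that run $i$ is at label $\ell_i$, has memory $\mu_i$, and holds exactly $H_{\ell_i}$.

Initial pairs are aligned, and aligned pairs are good. Interference preserves alignment, because the source can undergo the same interference. It therefore suffices to show that a paired run leaving an aligned pair stays good until it is next aligned. No run stops inside a block, and interference preserves goodness, so we need only check the modes and memories after each step.

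Since $\Pi$ fits $c$, the nodes $\ell_1,\ell_2$ lie in one class $Q$, with held set $H$. If they are stop nodes, there is no step to consider.

Suppose they are acquire or release nodes. The first instruction performs the source step in each run, so it gives a good pair. Locks are visible, so both runs spin or both proceed. If they spin, the pair is still aligned. If they proceed, the source can copy any further interference, and the final jumps restore alignment.

Now suppose $Q$ is local, and write $F=F_Q$ and $U=U_Q$. If $Q$ is guarded, the runs agree on $g$. So either both spin and remain aligned, or both acquire it. From then on the runs enter each stage, and execute each slot, at the same moment. Stages 2–4 change neither modes nor memories, so the pair stays good until the commit.

Let $m_i,m_i',v_i,v_i',\ell_i'$ be as in Lemma 11 for run $i$. We have $m_1=_Hm_2$.

*Claim 1: the source pair $(\langle\ell_1,v_1\rangle,\langle\ell_2,v_2\rangle)$ is reachable.*

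Every change since the aligned pair has left $\mathsf{St}(H)$ alone, and $v_i$ agrees with $m_i$ on $F\supseteq\mathsf{St}(H)$. So $v_i$ is a permitted change of $\mu_i$, and it suffices to prove $v_1=_Hv_2$.

If $Q$ is exact, then $v_i=m_i$ and we are done. Otherwise $Q$ is tame. Let $x$ be visible in $v_1$.

- If $x$ is a lock or $x\in F$, then $x$ is visible in $m_1$, because $F$ is closed. Hence $v_1(x)=m_1(x)=m_2(x)=v_2(x)$.
- If $x\in U$, it has no control variable by (T1), so it is visible under $H$ in every memory. Its slot was executed at the same moment in both runs, when their memories were low-equivalent. Hence $v_1(x)=v_2(x)$.
- Otherwise both values are $0$.

This proves Claim 1. Taking one source step shows that $(\langle\ell_1',v_1'\rangle,\langle\ell_2',v_2'\rangle)$ is reachable. In particular, $v_1'=_Hv_2'$.

*Claim 2: $m_1'=_Hm_2'$.*

If $Q$ is exact, then $m_i'=v_i'$ and we are done. Otherwise, the commit leaves locks unchanged, so consider a variable $x$ visible in $m_1'$.

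- Suppose $x\in F$. The memories $m_i'$ and $v_i'$ agree on the closed set $F$, so $x$ is visible in $v_1'$. Hence $m_1'(x)=v_1'(x)=v_2'(x)=m_2'(x)$.
- Suppose $x\in U$. By (T1), it is visible under $H$ in every memory. Thus $m_1(x)=m_2(x)$, $v_1(x)=v_2(x)$ and $v_1'(x)=v_2'(x)$. Equation $(*)$ gives $m_1'(x)=m_2'(x)$.
- Otherwise neither node writes $x$. By (T2), neither writes a control variable of $x$. So $x$ was visible in $m_1$, and its equal values are unchanged.

This proves Claim 2, so the target pair is good after the commit.

Finally, $m_i'$ agrees with $v_i'$ on $\mathsf{St}(H)$. By Claim 2, a source interference therefore leads from $(\langle\ell_1',v_1'\rangle,\langle\ell_2',v_2'\rangle)$ to $(\langle\ell_1',m_1'\rangle,\langle\ell_2',m_2'\rangle)$.

Any target interference during stage 6 fixes $\mathsf{St}(H)$, so the source can copy it. Releasing $g$, where required, happens in both runs at once and preserves goodness. The final jumps then give an aligned pair. ∎

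**Proof of Theorem 15.** We show by induction along a source paired run that each pair $(\langle\ell_1,m_1\rangle,\langle\ell_2,m_2\rangle)$ has a reachable target counterpart. This counterpart is at labels $\ell_1,\ell_2$, has the same memories and held sets, and has $g$ free. It is good by Lemma 6, so the source pair is good, which proves the theorem.

Initial pairs have counterparts, and source interferences can be copied. It remains to treat a step.

A block begins by acquiring or releasing a source lock $k$ exactly when its node does so. The argument of Lemma 7, applied to the first instructions of the counterpart, therefore shows that $\ell_1,\ell_2$ have the same type. Hence they lie in the same class.

Run both blocks without interference. They either both spin on a source lock, or both finish after the same number of steps. By the proof of Lemma 13(1), each performs its source step. The result is the required counterpart. ∎

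**Proof of Corollary 16.** The plan is admissible and all local classes are exact, by Lemma 10(1). If $c$ is secure, $\Pi_{\rm type}$ fits it, so Theorem 14 applies. The converse is Theorem 15. The remaining claims are Lemma 13 and the instruction count in Section 4.4. ∎

**Proof of Corollary 17.** Each compiled thread is secure by Theorem 14, and obeys its guarantees by Lemma 13(3).

A lock is taken whenever a thread holds it, and can be acquired only when free. So the held sets are disjoint in every reachable state. An assumption arising from a lock, including $g$, is therefore matched by the guarantee that every other thread makes for that lock. Apply Theorem 3. ∎

**Proof of Theorem 18.** All local classes are exact and unguarded. Each block is therefore straight-line code up to its commit, followed by a final jump.

Let $\mathcal R$ relate $\langle\ell,m\rangle$ to a target configuration with memory $m$ and held set $H_\ell$ in each of these cases:

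- It is in the block of $\ell$, at or before the commit, and the registers written so far in the block hold the values that those instructions compute from $m$.
- It is at a final jump to $\ell$.
- It is at the end of the text, and $\ell$ is a stop node.

Let $n$ be $1$ at commits and $0$ elsewhere. Let $\mathcal I$ relate two configurations if both are at final jumps, or if neither is and both are equally far from the starts of their blocks. The end of the text counts as distance $0$.

Condition (D1) holds because blocks load only stable variables. Condition (D2) holds because $\mathcal I$ is symmetric and does not mention memory.

For (D3), an instruction before the commit maintains the register invariant. The commit performs the source step, and either spins or reaches a jump to the successor node. A final jump enters the next block, or reaches the end of the text.

For (D4), suppose first that both configurations are at final jumps. Both have pace $0$ and move to distance $0$, with their modes unchanged.

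Otherwise, their source nodes have the same type by Lemma 7, and so lie in one class. Thus both configurations have stopped, or both are before the commit, or both are at it. Before the commit, both advance by one instruction. At the commit, both reach final jumps, except that both spin if they are acquiring a taken lock. Here we use that the $\mathcal B$-related memories agree on locks. In every case the paces agree and the modes stay equal.

Theorem 4 now applies. ∎

## C Proofs of the lower bounds

**Proof of Lemma 19.** Suppose that after $t$ steps alone, run $i\in\{0,1\}$ has private state $p^i$ and memory $\mu^i$. We prove by induction on $t$ that:

- neither run holds a lock, and all locks are taken;
- $\mu^0$ and $\mu^1$ agree on $\Lambda$;
- some reachable pair has private states $p^0,p^1$ and empty held sets.

This is clear for $t=0$. By Lemma 6 the reachable pair is good, so either both runs have stopped or neither has. Suppose neither has. No variable is stable, so an interference may install any low-equivalent memories $\nu^0,\nu^1$. There are two cases.

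*Both next instructions load the same variable $y\notin\Lambda$.* Choose a memory $\nu$ in which $y$ is High, and put $\nu^i=\nu[y\mapsto\mu^i(y)]$. Since $y$ is not a control variable, no classification changes, and $\nu^0=_\emptyset\nu^1$. After one step, the paired run has the same private states as the two runs alone. The memories of the latter are unchanged, so the invariant holds.

*Otherwise.* Choose a single memory $\nu^0=\nu^1=\nu$ that agrees with both $\mu^i$ on $\Lambda$. If run $i$ loads some $y\notin\Lambda$, also require $\nu(y)=\mu^i(y)$. These requirements do not conflict, by the case assumption.

Each load then returns what it returns in the run alone. Any lock instruction spins, since every lock is taken and none is held. After one step, each side of the pair has the same private state, and the same values on $\Lambda$, as the corresponding run alone. The new pair is good, so these values on $\Lambda$ agree. ∎

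**Proof of Theorem 20.** Let $d_1,\dots,d_q$ be the control variables of $s$. Choose values $a_1,\dots,a_q$ for them that make $s$ Low, and put

$$e=(d_1=a_1)\wedge\dots\wedge(d_q=a_q)\wedge(s=1),$$

$$c=\mathbf{if}\ e\ \mathbf{then}\ (\mathbf{while}\ 1\ \mathbf{do}\ \mathbf{skip})\ \mathbf{else}\ \mathbf{skip}.$$

This program writes nothing and reads no read-protected variable, so it respects its guarantees.

Low-equivalent memories agree on the $d_j$. If all $d_j=a_j$, they also agree on $s$. So they give $e$ the same value, and every paired run stays at equal nodes. By Lemma 6, $c$ is secure.

Now take memories with all $d_j=a_j$ and all locks taken, differing only in that $s=0$ in one and $s=1$ in the other. They agree on $\Lambda$, because $s$ is sometimes High. The program $c$ terminates from the first and diverges from the second. By Lemma 19, no secure RISC program does so.

Lemma 19 holds for every policy. It therefore also applies after fresh variables are added, with the same initial values in both memories. ∎

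**Proof of Corollary 21.** Suppose every variable with non-constant classification is read-protected. By regularity, so is every variable that has a control variable. Lemma 10(4), Lemma 13(1) and Theorem 14 give secure implementations with $Z=\emptyset$.

Otherwise, some variable with non-constant classification is not read-protected. By regularity, none of its control variables is read-protected either. By (I1) and (I3), an implementation run alone terminates exactly when its source does. So Theorem 20 shows that a fresh lock is necessary. Corollary 16 shows that one suffices. ∎

**Proof of Theorem 22.** Every read in $c_w$ is protected by a held lock. Only High variables are written, and the two branches rejoin after equally many steps. Lock operations therefore occur simultaneously in every paired run, so $c_w$ is secure by Lemma 6.

For part 1, compile with $Z=\emptyset$ and singleton classes. The result implements $c_w$ by Lemma 13(1). It spends $O(K)$ steps on the sum once in every $w$ iterations, and $O(1)$ further steps per iteration. The total is $O(n+K)$.

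For part 2, consider any secure implementation. By (I3), when it runs alone it makes the same sequence of changes to the source memory as $c_w$.

All initial memories with free locks are low-equivalent. Applying Lemma 6 to paired runs without interference shows that the time $u_j$ of the $j$-th release of $k$ is the same for all of them. Put $u_0=0$. We show that $u_j-u_{j-1}\geq w$.

Choose the initial value of $i$ so that iteration $j$ computes the sum. Let $a$ be the source configuration just before the $j$-th $\mathbf{lock}(k)$, and let $p$ be the target configuration matched with it by (I3). Then $p$ occurs at a time in $[u_{j-1},u_j)$. At time $u_j$, the variable $x$ holds the sum $\sigma$ of the values that $y_1,\dots,y_w$ have at $p$.

Fix $q\leq w$, and increase $y_q$ by $1$ in both $a$ and $p$. This change is permitted, since $k$ is not held. By (I2) and (I3), the altered target run has $x=\sigma+1$ at its next release of $k$.

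Suppose the original run did not load $y_q$ between $p$ and time $u_j$. Then the altered run would execute the same instructions on the same register values up to that release, and would have $x=\sigma$. This is a contradiction.

Hence all $w$ variables are loaded between times $u_{j-1}$ and $u_j$, and $u_j-u_{j-1}\geq w$. These times do not depend on the initial value of $i$, so we may sum over $j$ to obtain $u_n\geq nw$. ∎
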